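\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The Maximal Rate of Complex Orthogonal Designs]
{The Maximal Rate of Complex Orthogonal Designs with Linear Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study complex orthogonal designs whose entries are arbitrary linear
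combinations of the variables and their conjugates.  Such a design with
$n$ columns has rate at most $1/2 + 1/n$.  This proves the conjecture of
Wang and Xia on these designs for every even $n$, and shows that the
maximal rate tends to $1/2$.  For odd $n$, we determine the maximal rate
to within $1/(n(n+1))$.

We also classify the designs of maximal rate for $n = 2m$.  Up to
equivalence, they are the direct sums of copies of a single design, which
has $\binom{2m}{m+1}$ rows when $m$ is even, and twice as many when $m$
is odd.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\GG(z)$ be a $p \times n$ matrix whose entries are complex linear
combinations of the variables $z_1, \dots, z_k$ and their conjugates,
where $k \ge 1$.  Then $\GG$ is a \emph{complex orthogonal design} (a
\emph{design}) of \emph{size} $[p,n,k]$ iff for all $z \in \CC^k$,
\[
\GG(z)^* \, \GG(z) = (|z_1|^2 + \cdots + |z_k|^2)\, I_n \ \ .
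\tag{OD}
\]
We call $n$ the \emph{width}, $p$ the \emph{delay}, and $k/p$ the
\emph{rate}.  Tarokh, Jafarkhani, and Calderbank \cite{TJC} introduced
these matrices as space--time block codes, generalizing the code of
Alamouti \cite{AL}; a design sends $k$ symbols through $n$ antennas in $p$
units of time.  They constructed designs of rate $1/2$ for all $n$, and of
rate $3/4$ for $n = 3,4$, and raised the problem of finding the best rate
for a given $n$.

Terminology varies from paper to paper.  Our designs are often said to
have \emph{linear processing}.  Some authors also allow each diagonal
entry in (OD) to be a different weighted sum of the $|z_t|^2$; those
``generalized'' designs are not considered here.

\begin{definition}  For designs of width $n$:
\begin{itemize}
\item[1.] $\varrho(n)$ is the supremum of their rates.
\item[2.] A design is \emph{monomial} iff each of its entries is $0$,
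$\pm z_t$, or $\pm \bar z_t$ for some $t$.
\end{itemize}
\end{definition}

For monomial designs, the problem was solved in 2003:

\begin{theorem}[Liang \cite{LI}]
\label{thm:liang}
Let $m = \lceil n/2 \rceil$.  The maximal rate of a monomial design of
width $n$ is $(m+1)/(2m)$.
\end{theorem}

Closed formulas for designs of this rate are given in \cite{LFX}.  The
least delay of a monomial design of this rate was found by Adams, Karst,
and Pollack \cite{AKP} and Adams, Karst, and Murugan \cite{AKM}; it is
$\binom{2m}{m+1}$, except that it is twice this when $n \equiv 2 \pmod 4$.
See also Li and Kan \cite{LK} on the structure of these designs.  All of
this work depends on the pattern of zeros and conjugates in the matrix,
and a general design has no such pattern.

With linear processing, the square designs ($p = n$) were analyzed by
Tirkkonen and Hottinen \cite{TH}, using Clifford algebras.  When $p$ is
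unrestricted, the best previous bound known to us is:

\begin{theorem}[Wang and Xia \cite{WX}]
\label{thm:wx}
If $n \ge 3$, then $\varrho(n) \le 3/4$.
\end{theorem}

This determines $\varrho(3)$ and $\varrho(4)$.  For larger $n$, it was
expected that linear processing gains nothing:

\begin{conjecture}[\cite{WX}]
\label{conj:wx}
$\varrho(n) = (m+1)/(2m)$, where $m = \lceil n/2 \rceil$.
\end{conjecture}

We prove (Theorem \ref{thm:rate}) that $\varrho(n) \le 1/2 + 1/n$ for all
$n$.  Thus (Corollary \ref{coro:even}), the conjecture holds for every
even $n$, and $\varrho(n) \to 1/2$.  For even $n$, we also list all the
designs of rate $\varrho(n)$ (Theorem \ref{thm:classify}); it follows that
linear processing does not shorten their delay either (Corollary
\ref{coro:delay}).  For odd $n \ge 5$, we do \emph{not} prove the
conjecture in full.  We show (see \S\ref{sec:odd}) that
\[
\frac12 + \frac{1}{n+1} \ \le\ \varrho(n) \ \le\
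\frac12 + \frac{n+3}{n^2 + 3n + 4} \ \ ,
\]
and that the conjectured value, on the left, is correct for designs in
which no column involves both a variable and its conjugate.

The outline of the argument resembles that of Kinyon and Kunen's work on
conjugacy closed loops \cite{KK}.  There, building on \cite{KKP}, two
mirror-image laws are read as two symmetries of an associator.  Playing
these symmetries against each other makes the associator multiplicative;
this leads to divisibility conditions on the order of a power-associative
loop, and to a classification of the smallest examples with the help of
central extensions.  We attach an associator to a design in
\S\ref{sec:systems}.  Its two mirror-image symmetries need not hold, but
together they make the design into a module for $\gl_n$.  In
\S\ref{sec:rates}, we bound the rate by an inequality whose error term
measures the failure of these symmetries, so that they do hold in the
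extremal case.  The extremal designs are built from a central extension in
\S\ref{sec:ext}, and classified in \S\ref{sec:even}.  No theorem about nonassociative loops is needed.

Two other ingredients are well known in other settings.  Lemma
\ref{lem:square} is a form of the complete positivity of the map
$X \mapsto \tr(X) I + X^T$, a companion of the channel of Werner and
Holevo \cite{WH}.  Also, a design is a special kind of sum of squares
identity in the sense of Hurwitz \cite{SH}, and twisted group algebras
over $\ZZ_2^n$ are a standard source of such identities; see
\cite{LMO} and the work of Yuzvinsky cited there.

\section{Systems and Associators}
\label{sec:systems}

A \emph{space} is a finite dimensional complex inner product space, with
$\ip{v}{w}$ linear in $w$.  Maps are written on the left.  A
conjugate-linear bijection $J$ is \emph{antiunitary} iff
$\ip{Jv}{Jw} = \ip{w}{v}$ for all $v,w$, and it is a \emph{conjugation}
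iff, in addition, $J^2 = I$.  Every space with a conjugation has an
orthonormal basis of fixed vectors, so any two such spaces of the same
dimension are isomorphic.

\begin{definition}
A \emph{system} of size $[p,n,k]$ consists of a space $H$ of dimension
$2k$, a conjugation $J$ of $H$, a space $U$ of dimension $p$, and linear
maps $a_1, \dots, a_n : H \to U$, such that for all $i,j$,
\[
a_i^* a_j + J a_j^* a_i J = \delta_{ij} I \ \ .
\tag{EX}
\]
An \emph{isomorphism} of systems is a pair of unitary maps $H \to H'$ and
$U \to U'$ which carries $J$ to $J'$ and each $a_i$ to $a_i'$.
\end{definition}

To relate this to designs, let $H = \CC^k \oplus \CC^k$, $U = \CC^p$, and
$J(u,v) = (\bar v, \bar u)$.  The fixed vectors of $J$ are the
$\hat z := (z, \bar z)$ for $z \in \CC^k$.  If $\GG(z)$ is any $p\times n$
matrix with entries linear in $z$ and $\bar z$, then its $i$th column is
$a_i \hat z$ for a unique linear map $a_i : H \to U$.

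\begin{lemma}
\label{lem:system}
With this notation, {\rm (OD)} is equivalent to {\rm (EX)}.
\end{lemma}

\begin{proof}
Fix $i,j$, and let $T = a_i^* a_j$.  If $v,w$ are fixed by $J$, then
$\ip{v}{JT^*Jw} = \ip{Jv}{JT^*w} = \ip{T^*w}{v}$, so that
\[
\ip{v}{(T + JT^*J)w} = \ip{v}{Tw} + \ip{w}{Tv} \ \ .
\]
This is a symmetric $\RR$-bilinear form on the fixed vectors, and so is
$\delta_{ij}\ip{v}{w}$.  Since the fixed vectors span $H$ over $\CC$, (EX)
holds iff these two forms are equal.  By polarization, that happens iff
$2\ip{a_i \hat z}{a_j \hat z} = \delta_{ij}\|\hat z\|^2$ for all $z$.  This
is (OD), because $\|\hat z\|^2 = 2\|z\|^2$.
\end{proof}

Two designs are \emph{equivalent} iff $\GG'(z) = P\,\GG(Rz)$ for some
unitary matrix $P$ and some $\RR$-linear isometry $R$ of $\CC^k$.  Such
$R$ correspond to the unitary maps of $H$ commuting with $J$.  So,
equivalence classes of designs correspond to isomorphism classes of
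systems.  The \emph{direct sum} of two designs of the same width is formed
by placing one above the other, using disjoint sets of variables; this
corresponds to the orthogonal direct sum of systems.

Given a system, fix a conjugation $\kappa$ of $U$, and define linear maps
\[
c_i := \kappa a_i J \qquad\quad
E_{ij} := c_i^* c_j = J a_i^* a_j J \qquad\quad
N := E_{11} + \cdots + E_{nn} \ \ .
\]
Then $E_{ij}^* = E_{ji}$, and (EX) becomes
\begin{equation}
\label{eq:ex}
a_i^* a_j = \delta_{ij} I - c_j^* c_i = \delta_{ij} I - E_{ji} \ \ .
\end{equation}

\begin{lemma}
\label{lem:N}
In any system of size $[p,n,k]$:
\begin{itemize}
\item[1.] $\sum_i a_i^* a_i = nI - N = JNJ$.
\item[2.] $N$ is positive semidefinite, and its $2k$ eigenvalues may be
arranged in $k$ pairs of the form $n/2 \pm s$, with $0 \le s \le n/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) follows from \eqref{eq:ex} and the definition of $E_{ii}$.  For (2),
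$N = \sum_i c_i^* c_i \ge 0$.  By (1), $J$ maps the $\lambda$-eigenspace
of $N$ onto the $(n - \lambda)$-eigenspace.  This pairs off the
eigenvalues other than $n/2$, and then $n/2$ has even multiplicity because
$\dim H$ is even.
\end{proof}

Equation \eqref{eq:ex} governs the products $c_i^* c_r$, but says nothing
directly about the products $c_r c_j^*$.  These appear when
$(c_i^* c_r)(c_j^* c_s)$ is rebracketed as $c_i^* (c_r c_j^*) c_s$, and we
keep track of them as follows.

\begin{definition}
The \emph{associator} of a system is
\[
(i,j;r,s) := c_i^* (c_r c_j^* - \delta_{jr} I) c_s
= E_{ir}E_{js} - \delta_{jr} E_{is} \ \ .
\]
The system is \emph{skew} iff for all $i,j,r,s$:
\[
(i,j;r,s) = -(j,i;r,s) \quad {\rm (LS)} \qquad\qquad
(i,j;r,s) = -(i,j;s,r) \quad {\rm (RS)}
\]
\end{definition}

\begin{lemma}
\label{lem:assoc}
In any system:
\begin{itemize}
\item[1.] $(i,j;r,s)^* = (s,r;j,i)$, so that {\rm (LS)} and {\rm (RS)} are
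equivalent.
\item[2.] $(i,j;r,s) + (j,i;r,s) = - a_r^* (a_i c_j^* + a_j c_i^*) c_s$.
\end{itemize}
In particular, if $c_i a_j^* + c_j a_i^* = 0$ for all $i,j$, then the
system is skew.
\end{lemma}

\begin{proof}
For (1), both sides equal $E_{sj}E_{ri} - \delta_{jr}E_{si}$; thus taking
adjoints turns each of the two laws into the other.  For (2), use
\eqref{eq:ex} to compute
\[
a_r^* (a_i c_j^* + a_j c_i^*) c_s =
(\delta_{ir} I - E_{ir}) E_{js} + (\delta_{jr} I - E_{jr}) E_{is} \ \ .
\]
The last statement follows because $a_i c_j^* + a_j c_i^*$ is the adjoint
of $c_i a_j^* + c_j a_i^*$.
\end{proof}

\begin{lemma}
\label{lem:gl}
In a skew system:
\begin{itemize}
\item[1.] $E_{ir}E_{js} - E_{js}E_{ir} =
\delta_{jr}E_{is} - \delta_{is}E_{jr}$.
\item[2.] $E_{ii}^2 = E_{ii}$.
\end{itemize}
Hence the $E_{ii}$ are commuting projections, and every eigenvalue of $N$
is an integer.
\end{lemma}

\begin{proof}
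Applying (LS) and then (RS), we get $(i,j;r,s) = (j,i;s,r)$, which is (1).
By (LS), $(i,i;i,i) = 0$, which is (2).  Taking $r = i$ and $s = j$ in (1)
shows that $E_{ii}$ and $E_{jj}$ commute.
\end{proof}

\section{Rates}
\label{sec:rates}

We now show that a system of high rate is forced to be skew.  The link is
the following identity, which holds in every system.

\begin{lemma}
\label{lem:square}
For all $v_1, \dots, v_n \in H$,
\[
\Big\| \sum_i a_i v_i \Big\|^2 +
\frac12 \sum_{i,j} \| c_i v_j + c_j v_i \|^2
= \sum_i \ip{v_i}{(N + I) v_i} \ \ .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ex} and the definition of $N$,
\begin{align*}
\Big\| \sum_i a_i v_i \Big\|^2 &=
\sum_i \|v_i\|^2 - \sum_{i,j} \ip{c_j v_i}{c_i v_j} \\
\frac12 \sum_{i,j} \| c_i v_j + c_j v_i \|^2 &=
\sum_i \ip{v_i}{N v_i} + \sum_{i,j} \ip{c_j v_i}{c_i v_j} \ \ .
\end{align*}
Now add.
\end{proof}

Since $N \ge 0$, we may define a positive semidefinite operator on $U$ by
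\[
M := \sum_i a_i (N + I)\iv a_i^* \ \ .
\]

\begin{lemma}
\label{lem:M}
In any system of size $[p,n,k]$:
\begin{itemize}
\item[1.] Every eigenvalue of $M$ lies in $[0,1]$.
\item[2.] $p + 2k \ge (n+1) \tr (N+I)\iv$, with equality iff $M = I$.
\item[3.] If $M = I$ and $N$ is a scalar, then the system is skew.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $u \in U$, and set $v_i = (N+I)\iv a_i^* u$ in Lemma
\ref{lem:square}.  We get
\[
\|Mu\|^2 + \frac12 \sum_{i,j} \| c_i v_j + c_j v_i \|^2 = \ip{u}{Mu} \ \ .
\tag{$\dagger$}
\]
So each eigenvalue $\mu$ of $M$ satisfies $\mu^2 \le \mu$, proving (1).
Hence $\tr M \le p$, with equality iff $M = I$.  By Lemma \ref{lem:N}(1),
\[
\tr M = \tr\big( (N+I)\iv (nI - N) \big) = (n+1)\tr (N+I)\iv - 2k \ \ ,
\]
and (2) follows.  For (3): if $M = I$, then $(\dagger)$ gives
$c_i v_j + c_j v_i = 0$ for all $i,j$ and all $u$.  When $N$ is a scalar,
this says that $c_i a_j^* + c_j a_i^* = 0$, and Lemma \ref{lem:assoc}
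applies.
\end{proof}

A pair of eigenvalues $n/2 \pm s$ of $N$ contributes
\[
h(s) := \frac{1}{n/2 + 1 + s} + \frac{1}{n/2 + 1 - s}
= \frac{n+2}{(n/2+1)^2 - s^2}
\]
to $\tr(N+I)\iv$, and $h$ is strictly increasing on $[0, n/2]$.  Thus, if
$s_1, \dots, s_k$ are the numbers given by Lemma \ref{lem:N}(2), then
Lemma \ref{lem:M}(2) reads
\begin{equation}
\label{eq:h}
p + 2k \ \ge\ (n+1)\,\big( h(s_1) + \cdots + h(s_k) \big) \ \ .
\end{equation}

\begin{theorem}
\label{thm:rate}
Every design of size $[p,n,k]$ satisfies
\[
\frac{k}{p} \ \le\ \frac{n+2}{2n} \ =\ \frac12 + \frac1n \ \ .
\]
If equality holds, then $n$ is even, and the corresponding system is skew,
with $N = (n/2) I$ and $M = I$.
\end{theorem}

\begin{proof}
Each $h(s_t) \ge h(0) = 4/(n+2)$, so by \eqref{eq:h},
\[
p \ \ge\ \frac{4k(n+1)}{n+2} - 2k \ =\ \frac{2kn}{n+2} \ \ .
\]
If equality holds, then every $s_t = 0$, so that $N = (n/2)I$.  Also
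$M = I$ by Lemma \ref{lem:M}(2), so the system is skew by Lemma
\ref{lem:M}(3).  Finally, $n/2$ is an integer by Lemma \ref{lem:gl}.
\end{proof}

\section{Extension}
\label{sec:ext}

Theorem \ref{thm:liang} already shows that our bound is attained when $n$
is even.  We give a direct construction here, because we need it in this
form in \S\ref{sec:even}.  The material of the first two lemmas is the
usual description of the Clifford and exterior algebras.

Let $A$ be the group of subsets of $\Omega = \{1, \dots, n\}$ under
symmetric difference, written $+$.  Define $f : A \times A \to \ZZ_2$ by
\[
f(S,T) := |\{ (s,t) \in S \times T : s > t \}| \bmod 2 \ \ .
\]
We write the elements of the extension $A \ltimes_f \ZZ_2$ (see
\cite{KK}, \S7) as $\pm e_S$, so that its product is
\[
e_S\, e_T = (-1)^{f(S,T)} e_{S+T} \ \ .
\]
Let $e_i = e_{\{i\}}$ and $1 = e_\emptyset$.

\begin{lemma}
\label{lem:group}
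This product is associative.  Furthermore, $e_i^2 = 1$,
$e_i e_j = -e_j e_i$ for $i \ne j$, and $e_\Omega^2 = (-1)^{n(n-1)/2}$.
\end{lemma}

\begin{proof}
The signs of $(e_S e_T) e_V$ and $e_S (e_T e_V)$ agree because $f$ is
bilinear.  The rest is read off from the definition of $f$.
\end{proof}

Let $\Lambda$ be the space with orthonormal basis $\{e_S : S \in A\}$, and
let $\Lambda^r$ be spanned by the $e_S$ with $|S| = r$.  Define linear
maps $\eps_i, \iota_i$ on $\Lambda$ by
\[
\eps_i e_S = \begin{cases} e_i e_S & \text{if } i \notin S \\
0 & \text{if } i \in S \end{cases}
\qquad\qquad
\iota_i e_S = \begin{cases} 0 & \text{if } i \notin S \\
e_i e_S & \text{if } i \in S \end{cases}
\]
Then $\Lambda^r$ is the $r$th exterior power of $\CC^n$, and $\eps_i$ is
exterior multiplication by $e_i$.  Let $K$ be the antiunitary map of
$\Lambda$ with $K e_S = e_S\, e_\Omega$; it maps $\Lambda^r$ onto
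$\Lambda^{n-r}$.

\begin{lemma}
\label{lem:car}
For all $i,j$:
\begin{itemize}
\item[1.] $\iota_i = \eps_i^*$ and
$\iota_i \eps_j + \eps_j \iota_i = \delta_{ij} I$.
\item[2.] $K \eps_i = \iota_i K$ and $K \iota_i = \eps_i K$.
\item[3.] If $n = 2m$, then $K^2 = (-1)^m I$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $\iota_i = \eps_i^*$ and the case $i = j$ of (1) follow from
$e_i^2 = 1$.  If $i \ne j$, then $\iota_i\eps_j$ and $\eps_j\iota_i$ both
kill $e_S$ unless $i \in S$ and $j \notin S$, in which case their sum
sends $e_S$ to $(e_ie_j + e_je_i)e_S = 0$.  For (2), use
$(e_i e_S) e_\Omega = e_i (e_S e_\Omega)$ and the fact that $i \in S$ iff
$i \notin S + \Omega$.  (3) holds because
$e_\Omega^2 = (-1)^{m(2m-1)} = (-1)^m$.
\end{proof}

\begin{lemma}
\label{lem:build}
Let $n = 2m$.  Let $L$ be a space of dimension $\ell \ge 1$, with an
antiunitary map $\theta$ such that $\theta^2 = (-1)^m I$.  Then
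\[
H = \Lambda^m \otimes L \qquad J = K \otimes \theta \qquad
U = \Lambda^{m+1} \otimes L \qquad a_i = \eps_i \otimes I
\]
is a system, with $k = \frac12\binom{2m}{m}\ell$ and
$p = \binom{2m}{m+1}\ell$.  Its rate is $(m+1)/(2m)$.
\end{lemma}

\begin{proof}
$\binom{2m}{m}$ is even, and $J$ is a conjugation by Lemma
\ref{lem:car}(3).  By Lemma \ref{lem:car}(2),
$J a_j^* a_i J = (K \iota_j \eps_i K\iv) \otimes I =
\eps_j \iota_i \otimes I$.  So (EX) follows from Lemma \ref{lem:car}(1).
\end{proof}

\begin{definition}
\label{def:basic}
Let $\Sigma(L,\theta)$ be the system of Lemma \ref{lem:build}.  The
\emph{basic design} $\GG_{2m}$ is the design, unique up to equivalence,
which corresponds to $\Sigma(L,\theta)$ for the following choice:
\begin{itemize}
\item[1.] If $m$ is even, $L = \CC$ and $\theta x = \bar x$.
\item[2.] If $m$ is odd, $L = \CC^2$ and $\theta(x,y) = (-\bar y, \bar x)$.
\end{itemize}
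\end{definition}

Deleting a column from a design leaves a design of the same rate.  So,
Theorem \ref{thm:rate} and Lemma \ref{lem:build} yield:

\begin{corollary}
\label{coro:even}
For all $m \ge 1$, $\varrho(2m) = (m+1)/(2m)$ and
$\varrho(2m-1) \ge (m+1)/(2m)$.  Also,
$\lim_{n\to\infty} \varrho(n) = 1/2$.
\end{corollary}

\section{Even Widths}
\label{sec:even}

In this section, $n = 2m$, and we show that \S\ref{sec:ext} accounts for
every design of rate $\varrho(n)$.

We use two standard facts about $\gl_n = \gl_n(\CC)$ (see \cite{FH},
Lectures 14 and 15).  First, a finite dimensional irreducible module is
determined by its highest weight $(\lambda_1, \dots, \lambda_n)$, and each
$\lambda_i - \lambda_{i+1}$ is a nonnegative integer.  Second,
$\Lambda^r$, on which the $(i,j)$ matrix unit acts as $\eps_i\iota_j$, is
irreducible, with highest weight $(1, \dots, 1, 0, \dots, 0)$, where there
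are $r$ ones.

\begin{lemma}
\label{lem:module}
In a skew system with $N = mI$, there is a space $L$ and a unitary
identification $H = \Lambda^m \otimes L$ under which
$E_{ij} = \eps_i\iota_j \otimes I$ for all $i,j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gl}(1), the $E_{ij}$ make $H$ into a $\gl_n$-module.
Since $E_{ij}^* = E_{ji}$, the orthogonal complement of a submodule is a
submodule, so $H$ is an orthogonal sum of irreducible submodules.  Let $V$
be one of these.  By Lemma \ref{lem:gl}(2), each entry of its highest
weight is $0$ or $1$, and the entries add up to $m$ because $N = mI$.  So
there is a module isomorphism $T : \Lambda^m \to V$.  Since also
$(\eps_i\iota_j)^* = \eps_j\iota_i$, the adjoint $T^*$ is a module map.  By
Schur's Lemma, $T^*T$ is a positive scalar, and so WLOG $T$ is unitary.
\end{proof}

\begin{theorem}
\label{thm:classify}
A design of width $2m$ has rate $(m+1)/(2m)$ iff it is equivalent to a
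direct sum of copies of $\GG_{2m}$.
\end{theorem}

\begin{proof}
$\Leftarrow$ is clear from Lemma \ref{lem:build}.  For $\Rightarrow$, the
corresponding system is skew, with $N = mI$ and $M = I$, by Theorem
\ref{thm:rate}.  Write $H = \Lambda^m \otimes L$ as in Lemma
\ref{lem:module}.  We identify in turn the $a_i$, then $J$, and then $L$.

For the $a_i$: By \eqref{eq:ex} and Lemma \ref{lem:car}(1),
\begin{equation}
\label{eq:gram}
a_i^* a_j = (\delta_{ij} I - \eps_j\iota_i) \otimes I
= \eps_i^* \eps_j \otimes I \ \ .
\end{equation}
Therefore
$\sum_i (\eps_i \otimes I) v_i \mapsto \sum_i a_i v_i$
is a well-defined isometry.  Its domain is all of
$\Lambda^{m+1} \otimes L$.  Its range contains the range of $M$, which is
$U$.  So, WLOG $U = \Lambda^{m+1} \otimes L$ and $a_i = \eps_i \otimes I$.

For $J$: Choose a conjugation $\theta_0$ of $L$, and let
$J_0 = K \otimes \theta_0$.  By the definition of $E_{ij}$, equation
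\eqref{eq:gram}, and Lemma \ref{lem:car}(2),
\[
J E_{ij} J\iv = a_i^* a_j = \iota_i \eps_j \otimes I
= J_0 E_{ij} J_0\iv \ \ .
\]
Thus $J_0\iv J$ is a unitary map commuting with every $E_{ij}$.  Since
$\Lambda^m$ is irreducible, $J_0\iv J = I \otimes w$ for some unitary map
$w$ of $L$.  Then $J = K \otimes \theta$, where $\theta = \theta_0 w$ is
antiunitary.  From $J^2 = I$ and Lemma \ref{lem:car}(3), we get
$\theta^2 = (-1)^m I$.  So our system is $\Sigma(L,\theta)$.

For $L$: If $m$ is even, then $\theta$ is a conjugation, and $L$ is an
orthogonal sum of lines spanned by fixed vectors.  If $m$ is odd and $x$
is a unit vector, then
$\ip{x}{\theta x} = \ip{\theta^2 x}{\theta x} = -\ip{x}{\theta x}$.  So
$x, \theta x$ is an orthonormal basis of a $\theta$-invariant plane, whose
orthogonal complement is also $\theta$-invariant; by induction, $L$ is an
orthogonal sum of such planes.  In both cases, $(L,\theta)$ is an
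orthogonal sum of copies of the pair in Definition \ref{def:basic}, and
$\Sigma(L,\theta)$ splits accordingly.
\end{proof}

For even widths, this extends the results of \cite{AKP, AKM} from monomial
designs to all designs:

\begin{corollary}
\label{coro:delay}
There is a design of width $2m$, maximal rate, and delay $p$ iff one of
the following holds:
\begin{itemize}
\item[1.] $m$ is even and $\binom{2m}{m+1}$ divides $p$.
\item[2.] $m$ is odd and $2\binom{2m}{m+1}$ divides $p$.
\end{itemize}
For each such $p$, the design is unique up to equivalence.
\end{corollary}

\begin{example}
The basic designs $\GG_2, \GG_4, \GG_6, \GG_8$ have sizes $[2,2,2]$,
$[4,4,3]$, $[30,6,20]$, $[56,8,35]$.  By uniqueness, the first two are
equivalent to the familiar designs
\[
\begin{pmatrix} z_1 & z_2 \\ -\bar z_2 & \bar z_1 \end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
z_1 & z_2 & z_3 & 0 \\
-\bar z_2 & \bar z_1 & 0 & z_3 \\
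-\bar z_3 & 0 & \bar z_1 & -z_2 \\
0 & -\bar z_3 & \bar z_2 & z_1
\end{pmatrix} .
\]
\end{example}

\section{Odd Widths}
\label{sec:odd}

Now let $n = 2m-1$.  The function $h$ of \S\ref{sec:rates} has the values
\begin{equation}
\label{eq:half}
h(0) = \frac{4}{2m+1} \qquad\quad
h(\tfrac12) = \frac{2m+1}{m(m+1)} = h(0) + \frac{1}{m(m+1)(2m+1)} \ \ .
\end{equation}
Conjecture \ref{conj:wx} would follow if we could replace $h(0)$ by
$h(\frac12)$ in the proof of Theorem \ref{thm:rate}.  We first describe
some cases where we can.

\begin{lemma}
\label{lem:gap}
If $N$ has no eigenvalue strictly between $m-1$ and $m$, then
$k/p \le (m+1)/(2m)$.
\end{lemma}

\begin{proof}
Every $s_t \ge \frac12$, so $p + 2k \ge 2k(2m+1)/(m+1)$ by \eqref{eq:h}
and \eqref{eq:half}.  That is, $p \ge 2km/(m+1)$.
\end{proof}

\begin{corollary}
\label{coro:separated}
Let $\GG$ be a design of width $2m-1$ in which no column involves both
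$z_t$ and $\bar z_t$ for the same $t$.  Then $\GG$ has rate at most
$(m+1)/(2m)$.
\end{corollary}

\begin{proof}
Let $x_t$ and $y_t = J x_t$ be the standard basis vectors of
$H = \CC^k \oplus \CC^k$ belonging to $z_t$ and $\bar z_t$.  Fix $i$ and
$t$.  By hypothesis, $a_i$ kills one of these two vectors; by symmetry,
say $a_i x_t = 0$.  Then $E_{ii} x_t = x_t$ by \eqref{eq:ex}, and
$E_{ii} y_t = J a_i^* a_i x_t = 0$.  So each $E_{ii}$ is a diagonal matrix
of zeros and ones, and the eigenvalues of $N$ are integers.  Now apply
Lemma \ref{lem:gap}.
\end{proof}

In a monomial design, (OD) forces each variable to occur exactly once in
each column.  So, Corollary \ref{coro:separated} and Theorem
\ref{thm:rate} contain the upper bound of Theorem \ref{thm:liang}.

For an arbitrary design of rate greater than $1/2$, at least some
eigenvalues of $N$ must avoid the interval $(m-1,m)$:

\begin{lemma}
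\label{lem:koszul}
At most $p$ eigenvalues of $N$, counted with multiplicity, are less than
$m$.
\end{lemma}

\begin{proof}
On $\Lambda^m \otimes H$, define $D = \sum_j \iota_j \otimes a_j$ and
$D' = \sum_i \eps_i \otimes c_i$.  By Lemma \ref{lem:car}(1),
\begin{align*}
D^* D &= \sum_{i,j} \eps_i\iota_j \otimes a_i^* a_j \\
(D')^* D' &= \sum_{i,j} \iota_j\eps_i \otimes c_j^* c_i
= I \otimes N - \sum_{i,j} \eps_i\iota_j \otimes c_j^* c_i \ \ .
\end{align*}
Subtract, and use \eqref{eq:ex} and $\sum_i \eps_i\iota_i = mI$ on
$\Lambda^m$, to get
\[
D^* D = (D')^* D' + I \otimes (mI - N) \ \ .
\]
Let $H_0$ be the sum of the eigenspaces of $N$ for eigenvalues less than
$m$.  Then $\|D\xi\| > 0$ for every nonzero
$\xi \in \Lambda^m \otimes H_0$, so $D$ embeds $\Lambda^m \otimes H_0$
into $\Lambda^{m-1} \otimes U$.  Since $n = 2m-1$, the spaces $\Lambda^m$
and $\Lambda^{m-1}$ have the same dimension, and hence
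$\dim H_0 \le p$.
\end{proof}

\begin{theorem}
\label{thm:odd}
If $n$ is odd, then
\[
\frac12 + \frac{1}{n+1} \ \le\ \varrho(n) \ \le\
\frac12 + \frac{n+3}{n^2+3n+4} \ \ .
\]
\end{theorem}

\begin{proof}
The lower bound is in Corollary \ref{coro:even}.  For the upper bound,
take a design of size $[p,n,k]$, and let $q = 2k - p$, so that
$k/p = 1/2 + q/(2p)$.  WLOG $q > 0$.  By Lemma \ref{lem:koszul}, at least
$q$ eigenvalues of $N$ are $\ge m$; that is, at least $q$ of the $s_t$ are
$\ge \frac12$.  By \eqref{eq:h} and \eqref{eq:half},
\[
4k - q \ \ge\ \frac{8mk}{2m+1} + \frac{2q}{(m+1)(2m+1)} \ \ .
\]
Multiplying by $2m+1$, we get $4k \ge q\,(2m + 1 + 2/(m+1))$.  Therefore
\[
2p = 4k - 2q \ \ge\ q \left( n + \frac{4}{n+3} \right)
= q \cdot \frac{n^2+3n+4}{n+3} \ \ . \qedhere
\]
\end{proof}

\begin{table}[htb]
{
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{l|cccccc}
n & 5 & 6 & 7 & 8 & 9 & 10 \\
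\hline
\text{upper bound from \cite{WX}} & 3/4 & 3/4 & 3/4 & 3/4 & 3/4 & 3/4 \\
\text{upper bound proved here} & 15/22 & 2/3 & 47/74 & 5/8 & 17/28 & 3/5 \\
\text{rate attained} & 2/3 & 2/3 & 5/8 & 5/8 & 3/5 & 3/5
\end{array}
\]
}
\caption{Bounds on $\varrho(n)$}
\label{table:rates}
\end{table}

Table \ref{table:rates} displays the first widths not settled by Theorem
\ref{thm:wx}.  The two bounds in Theorem \ref{thm:odd} differ by less than
$1/(n(n+1))$, but we have not closed this gap for any odd $n \ge 5$.  By
Lemmas \ref{lem:gap} and \ref{lem:koszul}, in a counterexample to
Conjecture \ref{conj:wx}, the operator $N$ would have eigenvalues both
inside and outside the interval $(m-1,m)$; in particular, the system could
not be skew.

\begin{thebibliography}{99}

\bibitem{AKM} S. S. Adams, N. Karst, and M. K. Murugan,
The final case of the decoding delay problem for maximum rate complex
orthogonal designs,
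\textit{IEEE Trans. Inform. Theory} \textbf{56} (2010) 103--112.

\bibitem{AKP} S. S. Adams, N. Karst, and J. Pollack,
The minimum decoding delay of maximum rate complex orthogonal space--time
block codes,
\textit{IEEE Trans. Inform. Theory} \textbf{53} (2007) 2677--2684.

\bibitem{AL} S. M. Alamouti,
A simple transmit diversity technique for wireless communications,
\textit{IEEE J. Select. Areas Commun.} \textbf{16} (1998) 1451--1458.

\bibitem{FH} W. Fulton and J. Harris,
\textit{Representation Theory: A First Course},
Graduate Texts in Math. \textbf{129}, Springer-Verlag, 1991.

\bibitem{KK} M. K. Kinyon and K. Kunen,
Power-associative, conjugacy closed loops,
\textit{J. Algebra} \textbf{304} (2006) 679--711.

\bibitem{KKP} M. K. Kinyon, K. Kunen, and J. D. Phillips,
Diassociativity in conjugacy closed loops,
\textit{Comm. Algebra} \textbf{32} (2004) 767--786.

\bibitem{LMO} A. Lenzhen, S. Morier-Genoud, and V. Ovsienko,
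New solutions to the Hurwitz problem on square identities,
\textit{J. Pure Appl. Algebra} \textbf{215} (2011) 2903--2911;
arXiv:1007.2337.

\bibitem{LK} Y. Li and H. Kan,
Complex orthogonal designs with forbidden $2 \times 2$ submatrices,
\textit{IEEE Trans. Inform. Theory} \textbf{58} (2012) 4825--4836.

\bibitem{LI} X.-B. Liang,
Orthogonal designs with maximal rates,
\textit{IEEE Trans. Inform. Theory} \textbf{49} (2003) 2468--2503.

\bibitem{LFX} K. Lu, S. Fu, and X.-G. Xia,
Closed-form designs of complex orthogonal space--time block codes of rates
$(k+1)/(2k)$ for $2k-1$ or $2k$ transmit antennas,
\textit{IEEE Trans. Inform. Theory} \textbf{51} (2005) 4340--4347.

\bibitem{SH} D. B. Shapiro,
\textit{Compositions of Quadratic Forms},
de Gruyter Expositions in Math. \textbf{33}, Walter de Gruyter, 2000.

\bibitem{TJC} V. Tarokh, H. Jafarkhani, and A. R. Calderbank,
Space--time block codes from orthogonal designs,
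\textit{IEEE Trans. Inform. Theory} \textbf{45} (1999) 1456--1467.

\bibitem{TH} O. Tirkkonen and A. Hottinen,
Square-matrix embeddable space--time block codes for complex signal
constellations,
\textit{IEEE Trans. Inform. Theory} \textbf{48} (2002) 384--395.

\bibitem{WX} H. Wang and X.-G. Xia,
Upper bounds of rates of complex orthogonal space--time block codes,
\textit{IEEE Trans. Inform. Theory} \textbf{49} (2003) 2788--2796.

\bibitem{WH} R. F. Werner and A. S. Holevo,
Counterexample to an additivity conjecture for output purity of quantum
channels,
\textit{J. Math. Phys.} \textbf{43} (2002) 4353--4357.

\end{thebibliography}
\end{document}
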